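\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\m{\mathfrak{m}}

\begin{document}

\title{A terminal Fano threefold with non-polyhedral $1$-ample cone}
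\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for the $1$-ample cone of a threefold to be non-polyhedral. It applies to a $\Q$-factorial terminal Fano threefold and to a smooth weak Fano threefold. Thus Totaro's question on the $q$-ample cones of Fano varieties has a negative answer already in dimension three, if terminal singularities are allowed. We also give a smooth counterexample with Picard number two.
\end{abstract}

\maketitle

\section{Introduction}

Partially ample line bundles are defined by requiring Serre vanishing only above a given degree. Their general theory in characteristic zero is due to Totaro \cite{To}.

\begin{defn}
A line bundle $D$ on a projective variety $X$ is \textit{$q$-ample} if, for every coherent sheaf $\cF$, we have $H^i(X,\cF(mD))=0$ for all $i>q$ and $m\gg0$.
\end{defn}

By \cite[\S 8]{To}, the $q$-ample $\Q$-divisor classes are the rational points of an open cone $\Amp_q(X)\subset N^1(X)_\R$. This cone need not be convex.

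\begin{defn}
We call $\Amp_q(X)$ \textit{(rational) polyhedral} if it is the interior of a finite union of closed convex (rational) polyhedral cones.
\end{defn}

Totaro \cite[\S 11]{To} asks whether the $q$-ample cones of a Fano variety are rational polyhedral. Broomhead, Ottem and Prendergast-Smith \cite{BOP}, who attribute the question to Chen and Lazarsfeld, prove that this holds for simplicial projective toric varieties. For a klt Fano variety it holds when $q=0$ by the cone theorem, and when $q=\dim X-1$ by \cite[Theorem 9.1]{To} and \cite{BCHM}. As Totaro points out, the first open case is the $1$-ample cone of a Fano threefold.

We treat this case by means of the following criterion.

\begin{thm}\label{main}
Let $Y$ be a $\Q$-factorial klt projective threefold, and let $Z$ be a smooth elliptic curve in the smooth locus of $Y$. Let $\varphi$ be a smooth morphism from a neighborhood of $Z$ to a smooth surface $S$, such that $\varphi|_Z$ is an embedding. Assume that
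\begin{itemize}
\item[a)] there is a $1$-ample line bundle $D_0$ on $Y$ such that $D_0|_Z$ has degree zero and infinite order,
\item[b)] $\Omega_S|_Z$ is stable of degree $-2\mu-1$ for an integer $\mu$,
\item[c)] either $\deg\Omega_\varphi|_Z=-\mu-1$, or $\deg\Omega_\varphi|_Z<-\mu-1$ and every line bundle on $Y$ is a pullback from $S$ near $Z$.
\end{itemize}
Let $X$ be obtained from $Y$ by blowing up a very general point $p\in Z$ and then the strict transform of $Z$. Then $\Amp_1(X)$ is not polyhedral.
\end{thm}

The criterion gives the following two threefolds, both of Picard number four.

\begin{cor}\label{cor_fano}
Let $Z=\{w=y^2-g(x_0,x_1)=0\}\subset\P(1,1,2,3)$, where $x_0,x_1,y,w$ are the coordinates and $g$ is a quartic form with distinct roots. Let $X$ be obtained by blowing up two very general points of $Z$ and then the strict transform of $Z$. Then $X$ is a $\Q$-factorial terminal Fano threefold, and $\Amp_1(X)$ is not polyhedral.
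\end{cor}

\begin{cor}\label{cor_weak}
Let $X$ be obtained in the same way from an elliptic quartic curve $Z\subset\P^3$. Then $X$ is smooth, $-K_X$ is nef and big and has degree zero on exactly one curve, and $\Amp_1(X)$ is not polyhedral.
\end{cor}

A different construction gives a smooth Fano counterexample with the smallest possible Picard number.

\begin{thm}\label{rank2}
There are a smooth Fano variety $X$ with Picard number two and an integer $q$ such that $\Amp_q(X)$ has an irrational boundary ray.
\end{thm}

\begin{rem}
The threefold in Corollary \ref{cor_fano} has exactly two singular points, of types $\frac12(1,1,1)$ and $\frac13(1,1,2)$. We do not decide the question for smooth Fano threefolds.
\end{rem}

\begin{rem}
The proof of Theorem \ref{main} relies on Totaro's finite test for $q$-ampleness, on Atiyah's description of bundles on elliptic curves \cite{At}, and on a standard fact about anti-affine groups (cf.\ \cite{Br}). In Theorem \ref{rank2}, the use of an abelian surface to produce an irrational threshold follows Cutkosky \cite{Cu}.
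\end{rem}

\subsection*{Notation}
The ground field is $\C$. We identify Cartier divisors with line bundles and use GAGA freely. A line bundle is \textit{flat} if it can be given by constant transition functions. Projective bundles parametrize one-dimensional quotients.

\section{Proof of Theorem \ref{main}}

We will define linear functions $a$ and $\delta$ on $N^1(X)_\R$ and consider the part of $\Amp_1(X)$ inside a polyhedral cone. Riemann--Roch shows that $\delta=0$ forces $a=0$ on the closure of this part. On the other hand, we construct $1$-ample classes there with $\delta$ bounded and $a$ arbitrarily large. These two facts are incompatible with polyhedrality.

The construction uses the following result.

\begin{thm}[{\cite[\S 6]{To}}]\label{finite}
Let $V$ be a projective variety of dimension $n$, and let $A$ be a sufficiently large multiple of an ample line bundle. A line bundle $D$ is $q$-ample if and only if there is $m>0$ such that
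\[
H^{q+i}(V,mD-(n+i)A)=0\quad\text{for all } i\ge1.
\]
\end{thm}

We keep the notation of Theorem \ref{main}. Let $\beta:W\to Y$ and $\sigma:X\to W$ be the two blow ups, with exceptional divisors $P$ and $E$, and put $f=\beta\sigma$. We also write $P$ for $\sigma^*P$, so that $K_X=f^*K_Y+2P+E$. The strict transform $\widetilde Z\subset W$ is identified with $Z$.

Fix a nonzero holomorphic $1$-form $\omega$ on $Z$. Choose analytic coordinates $(z,y_1,y_2)$ centered at $p$ such that $Z=\{y_1=y_2=0\}$, the functions $z,y_1$ come from $S$, and $dz|_Z=\omega$. Put $\eta_i=y_i/z$. Then $(z,\eta_1,\eta_2)$ are coordinates on $W$ at $\widetilde Z\cap P$.

\begin{defn}
For integers $1\le a\le j$, let $\cA_{j,a}=\beta_*\big((\cO_W/I_{\widetilde Z}^j)(-aP)\big)$. Let $\cG_{j,a}\subset\beta_*(\cO_W/I_{\widetilde Z}^j)$ be the sum of $\cA_{j,a}$ and the image of $\cO_Y$.
\end{defn}

The sheaf $\cG_{j,a}$ is a coherent $\cO_Y/I_Z^j$-module, equal to $\cO_Y/I_Z^j$ away from $p$. At $p$ it consists of the convergent series in the monomials
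\begin{equation}\label{monomials}
z^l\eta^\gamma,\qquad \gamma\in\Z_{\ge0}^2,\quad |\gamma|<j,\quad l\ge\min\{a,|\gamma|\}.
\end{equation}
The subsheaf $\cA_{j,a}$ is given by $l\ge a$. Since $a\le j$, we obtain
\begin{equation}\label{quotient}
\cG_{j,a}/\cA_{j,a}\cong\cO_Y/\m_p^a .
\end{equation}

\begin{lem}\label{cohomology}
Let $\cL$ be a reflexive sheaf of rank one on $Y$ with $H^0(\cL)=H^1(\cL)=0$. Then
\[
H^1\big(X,f^*\cL(-aP-jE)\big)\cong H^0(Y,\cG_{j,a}\otimes\cL).
\]
\end{lem}

\begin{proof}
We have $R\sigma_*\cO_X(-jE)=I_{\widetilde Z}^j$ and $R\beta_*\cO_W(-aP)=\m_p^a$, and $\beta$ is finite on every thickening of $\widetilde Z$. Hence $Rf_*\cO_X(-aP-jE)$ is the complex $[\m_p^a\to\cA_{j,a}]$ in degrees $0$ and $1$. By (\ref{quotient}), this is quasi-isomorphic to $[\cO_Y\to\cG_{j,a}]$. The sheaf $\cL$ is invertible near $Z$, so the projection formula and the long exact sequence give the assertion.
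\end{proof}

Every class in $N^1(X)_\R$ is uniquely of the form $D=f^*M+aP+jE$. We set
\[
\delta(D)=M\cdot Z+a+\mu j .
\]
Choose a closed polyhedral cone $\Pi\subset N^1(Y)_\R$ whose interior contains $D_0$ and lies in $\Amp_1(Y)$. Let
\[
\Sigma=\{f^*M+aP+jE \mid M\in\Pi,\ 0\le a\le j\},
\]
and let $\Sigma^\circ$ be its interior.

\begin{lem}\label{inequality}
Every $D\in\Amp_1(X)\cap\Sigma^\circ$ satisfies $3j^2\delta(D)\ge a^3$. In particular, $\delta(D)>0$.
\end{lem}

\begin{proof}
By density and homogeneity, we may assume that $M$ is a line bundle and that $a,j$ are integers. Both $X$ and $Y$ are Cohen--Macaulay. For $m\gg0$, Serre duality gives
\[
H^1(X,-mD)=H^0(Y,-mM)=H^1(Y,-mM)=0.
\]
Thus $\cG_{mj,ma}(-mM)$ has no nonzero section by Lemma \ref{cohomology}.

Assume the first alternative in c). The conormal bundle $\cC$ of $\widetilde Z$ in $W$ has degree $(-2\mu-1)+(-\mu-1)+2=-3\mu$. The sheaf $\cA_{j,a}$ has a filtration with quotients $(\Sym^i\cC)(-ap)$ for $0\le i<j$. By (\ref{quotient}),
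\[
\chi\big(\cG_{j,a}(-M)\big)=-\binom{j+1}{2}\big(\delta(D)-\mu\big)+\binom{a+2}{3}.
\]
This number is nonpositive when $D$ is replaced by $mD$. Letting $m\to\infty$ gives the inequality.

Assume the second alternative. Define $\cG'_{j,a}$ from $p\in Z\subset S$ in the same way as $\cG_{j,a}$. Since $M$ comes from $S$, pullback by $\varphi$ embeds $\cG'_{j,a}(-M)$ in $\cG_{j,a}(-M)$. The conormal bundle of $Z$ in the blow up of $S$ at $p$ has degree $-2\mu$, so
\[
\chi\big(\cG'_{j,a}(-M)\big)=-j\big(\delta(D)-\mu\big)+\binom{a+1}{2}.
\]
As before we get $2j\delta(D)\ge a^2$. This implies the inequality because $j\ge a$.
\end{proof}

The next three lemmas prepare the construction of $1$-ample classes. The first is standard.

\begin{lem}\label{density}
Let $G$ be a commutative algebraic group which is an extension of an elliptic curve by a vector group. Let $\Lambda$ be the kernel of $\exp:\Lie G\to G$, and let $G_0$ be the image under $\exp$ of the complex span of $\Lambda$. If the image of $g\in G$ in the elliptic curve has infinite order, then for every $k_0\ge0$ the Zariski closure of $\{g^k\mid k\ge k_0\}$ is a subgroup containing $g$ and $G_0$.
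\end{lem}

\begin{proof}
The closure $G'$ is a closed subsemigroup, hence a subgroup, and it contains $g$. It surjects onto the elliptic curve, so $G/G'$ is a vector group. The exponential map of $G/G'$ is injective. Therefore $\Lambda\subset\Lie G'$.
\end{proof}

We apply this to two kinds of groups.
\begin{itemize}
\item If $T$ is an infinitesimal thickening of $Z$, then $\Pic^0(T)=H^1(\cO_T)/H^1(Z,\Z)$. Here $G_0$ consists of the flat line bundles on $T$.
\item The generalized Jacobian $J=H^1(\cO_Z(-ap))/H^1(Z,\Z)$ parametrizes line bundles of degree zero with a trivialization along $ap$. Here $J_0$ consists of the flat bundles with the trivialization given by a flat frame.
\end{itemize}

Put $\cE=\Omega_S|_Z$. Let $\cE'\supset\cE$ be the restriction to $Z$ of the cotangent bundle of the blow up of $S$ at $p$. It agrees with $\cE$ away from $p$, and has the frame $dz$, $d\eta_1=dy_1/z$ at $p$.

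\begin{lem}\label{splitting}
For $p$ outside a countable subset of $Z$, we have $\cE'=L_1\oplus L_2$, where $L_1,L_2$ have degree $-\mu$, the bundle $\alpha=L_1\otimes L_2^{-1}$ has infinite order, and $dz(p)$ lies in neither summand.
\end{lem}

\begin{proof}
We use the classical description of stable bundles of rank two and odd degree \cite{At}. Each $L\in\Pic^{-\mu-1}(Z)$ embeds as a subbundle of $\cE$, uniquely up to a scalar. Two distinct such subbundles $L,L'$ coincide over exactly one point $x$, determined by $L\otimes L'\cong(\det\cE)(-x)$. This identifies the ruled surface of lines in $\cE$ with $\Sym^2\Pic^{-\mu-1}(Z)$.

For fixed $t\in\Pic^0(Z)$, the pairs $\{L,L\otimes t\}$ form an irreducible curve of degree $4$ or $2$ over $Z$. It therefore meets the section given by the conormal bundle of $Z$ in $S$ in finitely many points. Hence, for $p$ outside a countable set, the line spanned by $dy_1(p)$ is the common fiber of subbundles $L,L'$ such that $L\otimes L'^{-1}$ has infinite order.

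Then $L_1=L(p)$ and $L_2=L'(p)$ lie in $\cE'$, and each is generated at $p$ by a form $d\eta_1+c(z)\,dz$. The injection $L_1\oplus L_2\to\cE'$ is an isomorphism because both sides have degree $-2\mu$.
\end{proof}

From now on $p$ is as in Lemma \ref{splitting}.

\begin{lem}\label{poles}
Fix $a\ge1$ and a line bundle $\cB$ on $Z$ of degree at most $-2$. The following holds for $m\gg0$. Let $s$ be a meromorphic section of $\Sym^m\cE'\otimes L_2^{-m}\otimes\cB$ which is holomorphic away from $p$, and whose polar part at $p$ is a linear combination of the terms
\[
z^{-l}\,dz^{m-b}\,d\eta_1^{\,b},\qquad l\ge1,\quad l+b\le a .
\]
Then $s=0$.
\end{lem}

\begin{proof}
The bundle in question is $\bigoplus_{k=0}^m\alpha^k\otimes\cB$, which has no nonzero holomorphic section. So it suffices to show that the polar part of $s$ vanishes.

A global section $F$ of the dual bundle is locally a form of degree $m$ on the fibers of $\cE'$. The residue of $\langle s,F\rangle\,\omega$ at $p$ is zero. The term displayed in the statement contributes to this residue a nonzero constant times the coefficient of $z^{l-1}t^b$ in the function $F(z;\,dz+t\,d\eta_1)$. Hence it suffices to show that these functions span $\C[[z,t]]/(z,t)^a$.

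Give $\alpha$ a flat structure, and choose local frames of $L_1,L_2$ whose ratio is flat. Let $u_1,u_2$ be the components of $dz+t\,d\eta_1$ in these frames. They are units by Lemma \ref{splitting}. If $v$ is $\log(u_1/u_2)$ minus its value at the origin, then $(z,v)$ are local coordinates. Up to constants and the common unit $u_2^m$, our functions include
\[
g(z)e^{kv},\qquad 0\le k\le m,\quad g\in H^0(\cB^{-1}\otimes\alpha^{-k}).
\]
Since $\C[[z,v]]/(z,v)^a$ is finite dimensional, it is enough to show that these span it when $k$ runs over all nonnegative integers.

Suppose that a linear functional kills all of them. Write it as $\sum_i\lambda_i\circ\partial_v^i|_{v=0}$, where the $\lambda_i$ are functionals on $\C[z]/(z^a)$. Consider the set of $(k,\theta)\in\C\times J$ such that
\[
\sum_i k^i\lambda_i(g)=0\quad\text{for all } g\in H^0(\cB^{-1}\otimes\theta).
\]
This set is Zariski closed, because the spaces $H^0(\cB^{-1}\otimes\theta)$ have constant dimension. It contains all positive powers of $(1,\alpha^{-1})$, and $\alpha\in J_0$. By Lemma \ref{density} it contains $\C\times J_0$.

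For each $\tau\in\C$, the bundle $\cO_Z$ with the frame $e^{-\tau z}$ belongs to $J_0$, since this frame is flat for $d+\tau\omega$. Choose $g\in H^0(\cB^{-1})$ with $g(p)\ne0$. Then $\sum_i k^i\lambda_i(ge^{\tau z})=0$ for all $k,\tau\in\C$. The functions $ge^{\tau z}$ span $\C[z]/(z^a)$, so every $\lambda_i$ is zero.
\end{proof}

We can now prove the vanishing needed for Theorem \ref{finite}.

\begin{prop}\label{vanishing}
Fix $a\ge1$, and let $j$ be sufficiently large. Let $\cL$ be a line bundle near $Z$ with
\[
\deg\cL|_Z\le a+\mu(j-1)-2 .
\]
Then $H^0\big(\cG_{j,a}\otimes\cL(-ND_0)\big)=0$ for infinitely many $N>0$.
\end{prop}

\begin{proof}
Put $m=j-1$, $\cG=\cG_{j,a}$, and let $T\subset Y$ be defined by $I_Z^j$. We first replace the multiples of $D_0$ by flat bundles, then degenerate to a symmetric power of $\Omega_Y|_Z$, and finally apply Lemma \ref{poles}.

\medskip\noindent
\textbf{Step 1.}
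The set of $\cN\in\Pic^0(T)$ with $H^0(\cG\otimes\cL\otimes\cN)=0$ is Zariski open. By a) and Lemma \ref{density}, it suffices to find one flat bundle in this set.

Fix a line bundle $\cB$ of degree $-2$ on $Z$, independent of $j$. Every line bundle of degree zero on $Z$ extends to a flat bundle on $T$. By the hypothesis on the degree, we can twist $\cL|_T$ by a flat bundle to get a line bundle $\cM$ with
\begin{equation}\label{twist}
\cM|_Z(-ap)\cong L_2^{-m}\otimes\cB(-\Delta),
\end{equation}
where $\Delta\ge0$ is a divisor not containing $p$.

\medskip\noindent
\textbf{Step 2.}
Cover $Z$ by finitely many small discs $U_r$ with connected intersections, only one of which contains $p$. Along $U_r$ choose coordinates $(z_r,y_r)$ on $Y$, with $y_r=(y_{r1},y_{r2})$ generating $I_Z$ and $dz_r|_Z=\omega$. At $p$ we use the coordinates already chosen. On overlaps,
\[
z_r=z_{r'}+c_{rr'}+\ell_{rr'}(y_{r'})+O(y_{r'}^2),
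\]
where $c_{rr'}$ is constant and $\ell_{rr'}$ is a linear form with coefficients holomorphic in $z_{r'}$. For $\tau\in\C$, define a line bundle $\cN_\tau$ on $T$ by frames $e_r$ with
\[
e_r=\exp\big(\tau(z_r-z_{r'}-c_{rr'})\big)\,e_{r'} .
\]
It is flat, since the frames $e^{-\tau z_r}e_r$ differ by constants.

Put $\kappa=1/\tau$ and substitute $y_r=\kappa y'_r$. The gluing data of $T$, $\cM$ and $\cN_\tau$ then extend holomorphically to $\kappa=0$. The description (\ref{monomials}) of $\cG$ is unchanged by the substitution. We obtain a proper family of analytic spaces over the $\kappa$-line and a flat family of coherent sheaves on it, whose member at $\kappa\ne0$ is $\cG\otimes\cM\otimes\cN_{1/\kappa}$.

At $\kappa=0$, the space is the $m$-th infinitesimal neighborhood of the zero section in the normal bundle of $Z$. There $\cM$ becomes the pullback of $\cM|_Z$, and $e_r=\exp(\ell_{rr'}(y'_{r'}))\,e_{r'}$. In $\Omega_Y|_Z$ we have $dz_r=dz_{r'}+\ell_{rr'}(dy_{r'})$. By the binomial theorem, the maps
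\[
(y'_r)^\gamma e_r\longmapsto\frac{dz_r^{\,m-|\gamma|}\,dy_r^{\,\gamma}}{(m-|\gamma|)!}
\]
are therefore compatible with the gluing.

Thus the limit sheaf $\cG_0$, pushed down to $Z$, equals $\Sym^m(\Omega_Y|_Z)\otimes\cM|_Z$ away from $p$. At $p$ it is spanned by
\[
z^l\,dz^{m-|\gamma|}\,d\eta^\gamma,\qquad l\ge\min\{a,|\gamma|\},
\]
where $d\eta_i=dy_i/z$. By Grauert's semicontinuity theorem, it remains to show that $H^0(\cG_0)=0$.

\medskip\noindent
\textbf{Step 3.}
There is an exact sequence
\[
0\to\cE'\to\Omega_W|_{\widetilde Z}\to L_3\to0,\qquad L_3=(\Omega_\varphi|_Z)(p),
\]
and $\deg L_3\le-\mu$ by c). It induces a filtration of $\cG_0$, given near $p$ by the degree $i$ in $d\eta_2$. Put $\cB_i=\cB\otimes(L_3\otimes L_2^{-1})^i$, which has degree at most $-2$. By (\ref{twist}), a section of the $i$-th quotient gives a meromorphic section of
\[
\Sym^{m-i}\cE'\otimes L_2^{-(m-i)}\otimes\cB_i .
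\]
It is holomorphic away from $p$, and its polar part involves only the terms $z^{-l}dz^{m-i-b}d\eta_1^b$ with $l+b\le a-i$.

For $i\ge a$ there is no pole, and the section vanishes for degree reasons. For the finitely many $i<a$, it vanishes by Lemma \ref{poles} once $m$ is large. The required bound on $m$ does not depend on $\cL$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
We first construct classes in $\Amp_1(X)\cap\Sigma^\circ$ for which $\delta$ is bounded and the coefficient of $P$ is arbitrarily large.

Fix $A$ on $X$ as in Theorem \ref{finite}, and an ample line bundle $A_0$ on $Y$. Let $a$ be large, and let $j\ge2a$ be as in Proposition \ref{vanishing}. Choose an integer multiple $M_0$ of $A_0$ such that
\begin{equation}\label{bounded}
0\le a+\mu(j-1)-2-(K_Y-M_0)\cdot Z<A_0\cdot Z .
\end{equation}
For $N>0$ put $M=M_0+ND_0$ and $\cL=\cO_Y(K_Y-M)$, and set
\[
D'=f^*M+(a+2)P+(j+1)E,\qquad D=D'+4A .
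\]
Then $\cO_X(K_X-D')=f^*\cL(-aP-jE)$.

Since $D_0$ is $1$-ample, Serre duality gives $H^0(\cL)=H^1(\cL)=0$ for $N\gg0$. By Lemma \ref{cohomology} and Proposition \ref{vanishing},
\[
H^2(X,D-4A)^*\cong H^0(Y,\cG_{j,a}\otimes\cL)=0
\]
for infinitely many $N$. For $N\gg0$ we also have
\[
H^3(X,D-5A)^*\subset H^0(Y,K_Y-M+f_*A)\cong H^3(Y,M-f_*A)^*=0 .
\]
Hence $D$ is $1$-ample for infinitely many $N$ by Theorem \ref{finite}. It lies in $\Sigma^\circ$ when $a$ and $N$ are large. Its coefficient of $P$ is $a$ plus a constant. By (\ref{bounded}), $\delta(D)$ is bounded independently of $a$, $j$ and $N$.

Now suppose that $\Amp_1(X)$ is polyhedral. Then the closure of $\Amp_1(X)\cap\Sigma^\circ$ is a finite union of polyhedral cones. On this closure we have $\delta\ge0$ and $3j^2\delta\ge a^3\ge0$ by Lemma \ref{inequality}. So each of the finitely many generators of these cones satisfies either $\delta>0$ or $\delta=a=0$. It follows that $a\le C\delta$ on $\Amp_1(X)\cap\Sigma^\circ$ for some constant $C$. This contradicts the existence of the classes constructed above.
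\end{proof}

\section{Examples}

In Corollaries \ref{cor_fano} and \ref{cor_weak}, let $Y_0$ be the ambient space, $H$ the class of $\cO_{Y_0}(1)$, and $p',p\in Z$ the two points. Let $Y\to Y_0$ be the blow up at $p'$, with exceptional divisor $P'$. We keep the name $Z$ for the strict transform in $Y$.

Condition a) is checked in the same way in both cases. Put $d=H\cdot Z$ and $D_0=6(H-dP')$. Then $D_0|_Z$ has degree zero, and it has infinite order because $p'$ is very general. For a fixed line bundle $A$ on $Y$ and $m\gg0$, the cohomology of $mD_0-A$ is that of $\m_{p'}^k\otimes\cO_{Y_0}(h)$ for some $k,h>0$. It vanishes in degrees $2$ and $3$, since $\m_{p'}^k$ has finite colength. Thus $D_0$ is $1$-ample by Theorem \ref{finite}.

We begin with the smooth example, which is simpler.

\begin{proof}[\bf Proof of Corollary \ref{cor_weak}]
Projection from $p'$ is a $\P^1$-bundle $\varphi:Y\to S=\P^2$, and it embeds $Z$ as a cubic. The bundle $\Omega_S(1)|_Z$ is the kernel of $\cO_Z^3\to\cO_Z(1)$. If it had a line subbundle $L$ of degree at least $-1$, then $h^0(L^{-1})\le1$, and $L$ would lie in a constant line of $\cO_Z^3$. This is impossible because $Z$ spans the plane. So $\Omega_S|_Z$ is stable of degree $-9$, and $\mu=4$. Since $K_Y\cdot Z=-14$, we have $\deg\Omega_\varphi|_Z=-5$. Thus Theorem \ref{main} applies.

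Next,
\[
-K_X=(2H-P-P')+(2H-P-P'-E),
\]
and both summands are base point free. The first is big, and has degree zero only on the fibers of $E$ and on the strict transform of the line $pp'$. The second has degree one on the fibers of $E$. It has degree zero on that line, because $Z$ has no trisecant.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor_fano}]
Let $S_0$ be the smooth locus of $\P(1,1,2)$. It is the total space $\pi:S_0\to\P^1$ of $\cO(2)$, and $Z\subset S_0$ is a double cover of $\P^1$. Let $S$ be the blow up of $S_0$ at $p'$. Forgetting $w$ defines a smooth morphism $\varphi$ from a neighborhood of $Z$ in $Y$ to $S$. Near $Z$, both $H$ and $P'$ come from $S$. Moreover $\deg\Omega_\varphi|_Z=-3d+1=-5$.

Consider the sequence
\[
0\to\pi^*\Omega_{\P^1}|_Z\to\Omega_{S_0}|_Z\to\pi^*\cO(-2)|_Z\to0,
\]
whose outer terms have degree $-4$. Its extension class is, up to sign, the product of the tautological section $y$ with $c_1(\cO(2))\in H^1(\Omega_{\P^1})$. This is nonzero because $\pi_*\cO_Z=\cO\oplus\cO(-2)y$. Hence every line subbundle of $\Omega_{S_0}|_Z$ other than $\pi^*\Omega_{\P^1}|_Z$ has degree at most $-5$.

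The bundle $\Omega_S|_Z$ contains $\Omega_{S_0}|_Z$ with colength one. The subbundle $\pi^*\Omega_{\P^1}|_Z$ remains saturated in it, since $\pi|_Z$ is unramified at $p'$. So all line subbundles of $\Omega_S|_Z$ have degree at most $-4$. Thus $\Omega_S|_Z$ is stable of degree $-7$, and $\mu=3$. The second alternative in c) holds, and Theorem \ref{main} applies.

The centers avoid the two singular points of $Y_0$, so $X$ is $\Q$-factorial and terminal. It remains to show that
\[
-K_X=H+(2H-P-P')+(4H-P-P'-E)
\]
is ample.

The forms $y^2-g$, $x_0w$, $x_1w$ show that the last summand has at most one base point. Hence it is nef, and it is semiample by the Zariski--Fujita theorem. The forms of degree two through $p,p'$ cut out the two rulings joining these points to $(0:0:0:1)$. Their strict transforms $\Gamma,\Gamma'$ form the base locus of the second summand. Multiplying these forms by $x_0,x_1$ and adding $w$, we see that $3H-P-P'$ has at most one base point. So it too is semiample, and therefore $-K_X$ is semiample.

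We have $-K_X\cdot\Gamma=-K_X\cdot\Gamma'=\frac73-2>0$. On any other curve all three summands have nonnegative degree. The first is positive unless the curve is contracted in $Y_0$. Among the contracted curves, the last summand is positive on the fibers of $E$, and the second is positive on all the others. Hence $-K_X$ is ample.
\end{proof}

For Theorem \ref{rank2}, we take a Fano projective bundle whose dual bundle has an irrational ample threshold.

\begin{proof}[\bf Proof of Theorem \ref{rank2}]
Let $B$ be the square of an elliptic curve, with fiber classes $F_1,F_2$ and diagonal $\Delta$. Embed $B$ in $\P^8\subset\P^{50}$ by $H=3(F_1+F_2)$, and put $L=5(\Delta-2F_2)$. Then $H^2=18$, $L\cdot H=0$ and $L^2=-100$. Hence $L+tH$ is nef if and only if
\[
t\ge\tau:=\tfrac53\sqrt2 .
\]
Note that $\tau>2$.

Effective classes on $B$ have nonnegative square. So $H^0(L)=H^2(L)=H^2(L-H)=0$ and $h^1(L)=50$. Each $\Omega^i_{\P^{50}}(i)$ is a subbundle of a trivial bundle and a quotient of a sum of copies of $\cO(-1)$. Thus $L\otimes\Omega^i_{\P^{50}}(i)$ has cohomology only in degree one.

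Beilinson's spectral sequence \cite{Be} has terms $E_1^{-i,k}=H^k(L\otimes\Omega^i_{\P^{50}}(i))\otimes\cO(-i)$ and converges to the sheaf $L$ in total degree zero. Here it has a single row. After twisting by $\cO(1)$, it gives exact sequences on $\P^{50}$
\[
0\to\cF\to\cO^{\,b}\to\cO(1)^{50}\to0,\qquad
\cO(-1)^{b'}\to\cF\to\cO_B(L+H)\to0 .
\]
In particular, $\cF$ is locally free of rank $r=b-50$.

Consider a map of degree $c$ from a smooth projective curve to $\P^{50}$, and a quotient line bundle of the pullback of $\cF$. If it receives a nonzero map from the pullback of $\cO(-1)$, its degree is at least $-c$. Otherwise the curve maps into $B$, and the quotient is the pullback of $L+H$, of degree at least $-(\tau-1)c$. So the twist $\cF\langle(\tau-1)H\rangle$ is nef. Since $L+H$ is a quotient of $\cF|_B$, we conclude that for rational $t$,
\begin{equation}\label{threshold}
\cF\langle tH\rangle\text{ is ample}\iff t>\tau-1 .
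\end{equation}

Let $X=\P(\cF^\vee)$, with tautological class $\xi$. It has Picard number two. It is a smooth complete intersection of $50$ divisors of bidegree $(1,1)$ in $\P^{50}\times\P^{b-1}$, and $-K_X=H+r\xi$ is ample. For $k\ge r$, relative duality gives
\[
H^{i+r-1}(X,-k\xi+lH)\cong H^i\big(\P^{50},\Sym^{k-r}\cF\otimes\cO(l-50)\big).
\]

Let $D=-u\xi+vH$ with integers $u>0$ and $v$. If $\cF\langle\frac vuH\rangle$ is ample, then this formula, Serre vanishing on $\P(\cF)$ and Theorem \ref{finite} show that $D$ is $(r-1)$-ample. Conversely, if $D$ is $(r-1)$-ample, the formula shows that $\Sym^{mu}\cF\otimes\cO(mv-1)$ is $0$-regular for $m\gg0$. It is then globally generated, so $\cF\langle\frac vuH\rangle$ is ample.

By (\ref{threshold}), a rational class $-\xi+tH$ is $(r-1)$-ample exactly when $t>\tau-1$. Hence $-\xi+(\frac53\sqrt2-1)H$ spans a boundary ray of $\Amp_{r-1}(X)$.
\end{proof}

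\begin{thebibliography}{BCHM}

\bibitem[At]{At} M.~F.~Atiyah, \textit{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[Be]{Be} A.~A.~Beilinson, \textit{Coherent sheaves on $\P^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Br]{Br} M.~Brion, \textit{Anti-affine algebraic groups}, J. Algebra \textbf{321} (2009), 934--952.

\bibitem[BOP]{BOP} N.~Broomhead, J.~C.~Ottem and A.~Prendergast-Smith, \textit{Partially ample line bundles on toric varieties}, Glasg. Math. J. \textbf{58} (2016), 587--598.

\bibitem[Cu]{Cu} S.~D.~Cutkosky, \textit{Zariski decomposition of divisors on algebraic varieties}, Duke Math. J. \textbf{53} (1986), 149--156.

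\bibitem[To]{To} B.~Totaro, \textit{Line bundles with partially vanishing cohomology}, J. Eur. Math. Soc. \textbf{15} (2013), 731--754.

\end{thebibliography}

\end{document}
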